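\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\def\P{\mathbb P}\def\E{\mathbb E}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\cN{\mathcal N}\def\one{\mathbf 1}\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\title{\bf Maximal local time of recurrent random walks:\\ a Parisi-type formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\xi^*(n)$ be the maximal local time at time $n$ of a recurrent random
walk on $\Z^d$, and let $g(n)$ be its truncated Green function. We determine
the almost sure behaviour of $\xi^*(n)/(g(n)\log n)$, and the whole spectrum of
frequently visited sites, with no moment or symmetry assumption. The answer is
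a variational formula of Parisi type in two profiles, which describe the returns
of one walk and the intersections of two. It gives a necessary and sufficient
condition for the Erd\H os--Taylor law $\xi^*(n)\sim g(n)\log n$. This law fails
for some walks in the Cauchy domain of attraction, and the correct constant is
not determined by the asymptotics of $g$.

\noindent\textit{Keywords: Random walk, Maximal local time, Thick points,
Generalized random energy model}
\end{abstract}

\section{Introduction: Models and results}
\subsection{Random walk, local times and Green function}

Let $(S_n)$ be a recurrent random walk on $\Z^d$, started at $0$, whose steps
generate $\Z^d$. Nothing else is assumed. Put
$\xi(n,x):=\#\{k\le n:S_k=x\}$, and let $\xi_1(n)\ge\xi_2(n)\ge\cdots$ be these
numbers in decreasing order. The maximal local time is $\xi^*(n):=\xi_1(n)$.
For $\lambda>0$, define
\[
G_\lambda(x):=\sum_{k\ge0}\frac{\P(S_k=x)}{(1+\lambda)^{k+1}},\qquad
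a(\lambda):=G_\lambda(0),\qquad
b(\lambda):=a(\lambda)-2\lambda\sum_xG_\lambda(x)^2 .
\]
The last sum counts the intersections of two independent killed walks. Set
$g(n):=a(1/n)$. When $g$ is slowly varying, $g(n)\sim\sum_{k\le n}\P(S_k=0)$.

A first moment bound gives $\xi^*(n)\le(1+o(1))g(n)\log n$. Erd\H os and Taylor
\cite{ET} conjectured that this is sharp for the planar simple random walk, and
Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} proved it; see also \cite{Ros}.
Symmetric planar walks were treated by Bass and Rosen \cite{BR}, under a moment
of order $3+\eps$ and a uniformity condition, and by Jego \cite{Jego}, under a
second moment. Daviaud \cite{Dav} obtained the analogue for the occupation
measure of the symmetric Cauchy process, and suggested that similar results
should hold for walks in the Cauchy domain of attraction. In all these works the
first moment gives the right constant.

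For randomly biased walks on trees, the largest local times are governed by the
extremes of a branching random walk, which is supplied by the environment
\cite{HS,CdRH,CdR}. Our starting point is the approach of Chen and de
Raph\'elis \cite{CdR}, who study the maximal local time as the maximal type of a
branching process. We show that a walk with no environment has a branching
structure of its own, indexed by the time scales $n^s$, $0\le s\le1$. This
structure is inhomogeneous, and it is not Gaussian in general. It is described
by
\[
A_n(s):=a(n^{-s})/g(n),\qquad B_n(s):=b(n^{-s})/g(n).
\]
The functions $A_n$ and $(A_n+B_n)/2$ are nondecreasing with values in $[0,1]$,
by \eqref{e} below. So every sequence of integers tending to infinity has a
subsequence $\cN$ along which $(A_n,B_n)$ converges almost everywhere on $(0,1)$
to a pair $(A,B)$, with $A$ and $A+B$ nondecreasing. We call $(A,B)$ the
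\emph{profile} of $\cN$. A point of $(0,1)$ is \emph{regular} if $A$ and $B$ are
continuous there. We shall see that $0\le B\le A$ and that $B$ is nondecreasing.
By convention, $A(0)=B(0)=0$ and $A(1)=B(1)=1$.

\subsection{Main results}

For $v$ such that $A(s)v<1$, let
\[
\pi(s,v):=\frac1{A(s)-B(s)}\log\frac{1-B(s)v}{1-A(s)v},
\]
read as $v/(1-A(s)v)$ when $A(s)=B(s)$. Thus $\pi(s,v)$ is the average of
$v/(1-cv)$ over $c\in[B(s),A(s)]$, and $\pi(0,v)=v$.

A \emph{scheme} consists of points $1=s_0>s_1>\dots>s_J=0$, the inner ones being
regular, and of numbers $0<v_1\le\dots\le v_J$ with $A(s_{j-1})v_j<1$. We write
$A_j,B_j,\pi_j$ for $A(s_j),B(s_j),\pi(s_j,\cdot)$. The \emph{weights} of the
scheme are
\begin{equation}\label{w}
w_J:=\frac1{v_J},\qquad w_j:=w_{j+1}\frac{\pi_j(v_{j+1})}{\pi_j(v_j)}
\quad(1\le j<J).
\end{equation}
Let $w$ be the nondecreasing step function equal to $w_j$ on $(s_j,s_{j-1}]$.
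For $\sigma\in[0,1)$, define
\[
\Xi(\sigma):=\inf_{\text{schemes}}\int_\sigma^1w(s)\,ds .
\]

\begin{thm}\label{main}
Let $\cN$ have profile $(A,B)$. Let $\sigma\in[0,1)$ and
$r_n:=\lceil n^\sigma/g(n)\rceil$. Then, almost surely,
\[
\lim_{n\in\cN}\frac{\xi_{r_n}(n)}{g(n)\log n}=\Xi(\sigma).
\qquad\text{In particular,}\qquad
\lim_{n\in\cN}\frac{\xi^*(n)}{g(n)\log n}=\Xi(0).
\]
\end{thm}

The next theorem decides when the Erd\H os--Taylor law holds, and solves the
variational problem for symmetric walks.

\begin{thm}\label{crit}
\begin{enumerate}
\item We have $\Xi(0)\le1$, with equality if and only if
\begin{equation}\label{ET}
(1-A(s))(1-B(s))\,\pi(s,1)\le1-s\quad\text{for all regular $s$ with }A(s)<1.
\end{equation}
\item If the walk is symmetric, then $B=A$. Whenever $B=A$,
\[
\Xi(\sigma)=\Big(\int_\sigma^1\sqrt{\check A_\sigma'(s)}\,ds\Big)^2,
\]
where $\check A_\sigma$ is the greatest convex minorant of $A\one_{(\sigma,1]}$
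on $[\sigma,1]$.
\end{enumerate}
\end{thm}

We now turn to Daviaud's question. For $\gamma>0$ and $\rho\in[0,1]$, let
$c(\gamma,\rho)$ be the value of $\Xi(0)$ for $A(s)=s^\gamma$ and
$B(s)=\rho s^\gamma$.

\begin{thm}\label{cauchy}
Let $d=1$, and suppose that $\P(S_1>x)$ and $\P(S_1<-x)$ are
$(p+o(1))/(x\log^\beta x)$ and $(q+o(1))/(x\log^\beta x)$ as $x\to\infty$.
\begin{enumerate}
\item If $S_1$ is symmetric, $p>0$ and $\beta>-1$, then almost surely
\[
\xi^*(n)\sim c(1+\beta,1)\,\frac{(\log n)^{2+\beta}}{\pi^2p(1+\beta)},\qquad
c(\gamma,1)=\begin{cases}1,&\gamma\le1,\\ 4\gamma/(1+\gamma)^2,&\gamma\ge1.
\end{cases}
\]
\item If $\beta>1$, $\E S_1=0$ and $p>q\ge0$, then almost surely
\[
\xi^*(n)\sim c(\beta-1,q/p)\,\frac{p(\beta-1)}{(p-q)^2}(\log n)^\beta .
\]
We have $0<c(\gamma,\rho)<1$ whenever $\rho<1$. If also $\gamma\ge1$, then
\begin{equation}\label{c}
c(\gamma,\rho)=\frac1\gamma\exp\int_0^1\log H(u)\,d\varpi(u),
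\end{equation}
where $r(u):=\frac u{1-u}+\frac{\rho u}{1-\rho u}$,
$\kappa(u):=\frac1{1-\rho}\log\frac{1-\rho u}{1-u}$,
$H:=(1+r)\kappa-u\kappa'$ and $\varpi:=\frac{1+\gamma}{1+\gamma+\gamma r}$.
\end{enumerate}
In both cases the factor multiplying $c(\cdot,\cdot)$ is asymptotic to
$g(n)\log n$.
\end{thm}

\begin{rem}\rm
For a symmetric walk with $\beta=0$, and for a centred walk with $\beta=2$ and
$q=0$, $g(n)$ is asymptotic to a multiple of $\log n$. The limit of
$\xi^*(n)/(g(n)\log n)$ is $1$ for the first walk. For the second it is
\[
c(1,0)=\exp\Big(-\int_1^\infty\frac{2\log(t\log t-t+1)}{(1+t)^2}\,dt\Big)
\approx0.94 .
\]
For the planar simple random walk, $A(s)=B(s)=s$ and $\Xi(\sigma)=1-\sigma$,
which recovers the result of \cite{DPRZ}.
\end{rem}

\begin{rem}\label{scope}\rm
Since $\pi_j(v)/v$ is nondecreasing, $w_j\ge1/v_j>A_{j-1}$. Hence
$\Xi(\sigma)\ge\int_\sigma^1A$, and Theorem \ref{main} gives an asymptotic
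equivalent unless $A=0$ on $(0,1)$. In that case $\Xi=0$: take $J=2$, $v_1=1/2$,
$v_2\to\infty$ and $s_1\to1$. The theorem then only says that
$\xi^*(n)=o(g(n)\log n)$. This happens for the simple random walk on $\Z$, and we
do not treat such smaller scales.
\end{rem}

The formula in Theorem \ref{crit}(2) is the square of the ground state of the
generalized random energy model \cite{Der,BK}, up to normalization. The barrier
constraints and the multiscale second moment method come from that theory and
from \cite{DPRZ}; see \cite{Kis}. The new ingredient replaces discs, Harnack
inequalities and Gaussian fields, which are not available here. We observe the
local time on a finite cloud of points, sampled from an independent copy of the
walk. The Green matrix of the cloud converges to an explicit matrix of
generalized ultrametric type \cite{NV}, for which the Laplace transform of the
local times can be computed exactly.

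Section \ref{s2} deduces the theorems from Proposition \ref{dev}. Section
\ref{s3} constructs the cloud, and Section \ref{s4} proves the proposition.
Three lemmas are deferred to Section \ref{s5}.

We write $g:=g(n)$ and $T:=\log n$, and limits in $n$ are taken along $\cN$. The
letters $c,C$ denote positive constants that do not depend on $n$. The norm of
$\ell^2(\Z^d)$ is $\|\cdot\|$.

\section{Maximal local time: proofs of Theorems \ref{main}, \ref{crit} and
\ref{cauchy}}\label{s2}

Let $(X_t)$ be the walk run in continuous time with jump rate one. Denote its
law at time $t$ by $p_t$, and its local times by $L_t(x)$. Then
$G_\lambda=\int_0^\infty e^{-\lambda t}p_t\,dt$. Put
$\psi(\theta):=1-\E e^{i\theta\cdot S_1}$. Integrating with respect to the
uniform probability on the torus, we have
\begin{equation}\label{e}
a(\lambda)=\int\Re\frac1{\lambda+\psi},\qquad
\|G_\lambda\|^2=\int\frac1{|\lambda+\psi|^2},\qquad
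e(\lambda):=\frac{a(\lambda)+b(\lambda)}2=\int\frac{\Re\psi}{|\lambda+\psi|^2}.
\end{equation}
The functions $a$ and $e$ are nonincreasing, $\lambda a(\lambda)$ is
nondecreasing, and $\lambda\|G_\lambda\|^2\le a(\lambda)$.

\begin{prop}\label{dev}
For $\sigma\in[0,1)$ and $\eps>0$, there is $c>0$ such that for large $n\in\cN$,
\begin{align}
\P\big(\#\{x:L_{4n}(x)>(\Xi(\sigma)+\eps)gT\}\ge n^\sigma/(2g)\big)&\le n^{-c},
\label{up}\\
\P\big(\#\{x:L_{n/4}(x)\ge(\Xi(\sigma)-\eps)gT\}<2n^\sigma/g\big)&\le n^{-c}.
\label{low}
\end{align}
\end{prop}

The proof is given in Section \ref{s4}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $t_n$ be the time of the $(n+1)$-th jump of $X$. Given $S$, the variable
$L_{t_n}(x)$ is a sum of $\xi(n,x)$ independent standard exponentials. At most
$n+1$ sites are visited, and $g\to\infty$ by recurrence. So Chernoff's bound and
the Borel--Cantelli lemma show that, almost surely for large $n$,
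\[
|L_{t_n}(x)-\xi(n,x)|\le\eps(\xi(n,x)+gT)\quad\text{for all }x.
\]
In each dyadic interval that meets $\cN$, apply \eqref{up} to the smallest
element of $\cN$ and \eqref{low} to the largest. The resulting bounds are
summable. We conclude because $t_n\sim n$, and $g(n)\le g(n')\le2g(n)$ for
$n\le n'\le2n$.
\end{proof}

We shall often use the following consequence of \eqref{w}. For all real
$y_0,\dots,y_J$,
\begin{equation}\label{tel}
\sum_{j=1}^Jw_j\big[y_j\pi_j(v_j)-y_{j-1}\pi_{j-1}(v_j)\big]
=y_J-w_1y_0\pi_0(v_1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{crit}]
(1) Taking $J=1$ and $v_1\uparrow1$ gives $\Xi(0)\le1$. Suppose that \eqref{ET}
fails at $s$. Take $J=2$, $s_1=s$, $v_1\uparrow1$ and $v_2=1+t$, so that
\[
\Xi(0)\le\frac1{1+t}\Big[s+(1-s)\frac{\pi(s,1+t)}{\pi(s,1)}\Big].
\]
As $\partial_v\pi=1/((1-Av)(1-Bv))$, the right side has a negative derivative at
$t=0$. Hence $\Xi(0)<1$.

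Conversely, assume \eqref{ET} and fix a scheme. Put $y_j:=(1-A_j)(1-B_j)$ and
$c_j:=y_j\pi_j(1)$, with $c_j:=0$ if $A_j=1$. The $j$-th bracket in \eqref{tel}
is at most $c_j-c_{j-1}$. If $A_{j-1}=1$, this holds because $y_{j-1}=0$ and
$v_j<1$. Otherwise the bracket is maximal at $v_j=1$: its derivative in $v_j$
has the sign of $1-v_j$, since $A$ and $B$ are nondecreasing (Remark
\ref{mono}). With $w_{J+1}:=0$, summation by parts gives
\[
1\le\sum_j(w_j-w_{j+1})c_j\le\sum_j(w_j-w_{j+1})(1-s_j)=\int_0^1w .
\]

(2) For a symmetric walk, $a-b=-2\lambda a'(\lambda)$, so
$\int_0^1(A_n-B_n)\le2/T$ and $B=A$.

Now let $B=A$, so that $1/\pi_j(v)=1/v-A_j$. The numbers
$u_{j-1}:=1/(w_j\pi_{j-1}(v_j))$ and $u_J:=1$ satisfy
$u_{j-1}=u_j-(A_{j-1}-A_j)/w_j$. Therefore a sequence $w_1\ge\dots\ge w_J>0$ comes
from a scheme if and only if $I(w)<1$, where
\[
I(w):=\sum_j\frac{A_{j-1}-A_j}{w_j}
=\frac1{w_1}+\sum_{j<J}A_j\Big(\frac1{w_{j+1}}-\frac1{w_j}\Big).
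\]
By scaling, $\Xi(\sigma)=\inf I(w)\int_\sigma^1w$. We may assume that
$s_{J-1}>\sigma$, since raising $w$ to $w(\sigma+)$ on $[0,\sigma]$ does not
increase $I(w)$. Put $f:=(\check A_\sigma')^{1/2}$. Replacing $A$ by
$\check A_\sigma$ in the last display gives $I(w)\ge\int_\sigma^1f^2/w$. The
lower bound then follows from the Cauchy--Schwarz inequality.

For the upper bound, let $1-\eta$ be regular. Take
$w:=\eps(1+\lfloor f/\eps\rfloor)$ on $(\sigma,1-\eta]$, extended by a constant on
$[0,\sigma]$, and $w:=\eta^{-1/2}\vee w(1-\eta)$ on $(1-\eta,1]$. The jumps before
$1-\eta$ occur at points where $\check A_\sigma(s)=A(s-)$, and we move them
slightly to the left, to regular points. Also $\check A_\sigma(1-)=A(1-)$. So
replacing $A$ by $\check A_\sigma$ changes $I(w)$ by $o(1)$ as $\eta\to0$. It
follows that both $I(w)$ and $\int_\sigma^1w$ are at most
$\int_\sigma^1f+\eps+o(1)$.
\end{proof}

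A \emph{scheme of height $t$}, for regular $t$, is defined like a scheme but with
$s_0=t$. The next lemma, proved in Section \ref{s5}, says that the largest scales
can be ignored.

\begin{lem}\label{ext}
Suppose that $A\not\equiv0$ on $(0,1)$, and let $\eps\in(0,1)$ and
$\sigma\in[0,1)$. There is $C$ such that, for all regular $t$ close to $1$ and all
schemes of height $t$,
\[
\Xi(\sigma)\le(1+\eps+C(1-t))\int_\sigma^tw .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{cauchy}]
Put $l:=\log(1/\theta)$. As $\theta\downarrow0$, we have
$\Re\psi(\theta)\sim\frac\pi2(p+q)\theta l^{-\beta}$ by \cite{Pit}. In case (1),
\eqref{e} gives $a(\lambda)\sim\log^{1+\beta}(1/\lambda)/(\pi^2p(1+\beta))$. So
$A=B=s^{1+\beta}$, and Theorems \ref{main} and \ref{crit} apply.

In case (2),
\[
\Im\psi(\theta)=\theta\int_0^\infty(1-\cos\theta x)
\big(\P(S_1>x)-\P(S_1<-x)\big)dx\sim\frac{p-q}{\beta-1}\,\theta\,l^{1-\beta},
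\]
which dominates $\Re\psi$. With $\Lambda:=(\beta-1)\log^{\beta-1}(1/\lambda)$, we
obtain from \eqref{e}
\[
2\lambda\|G_\lambda\|^2\sim\frac\Lambda{p-q},\qquad
e(\lambda)\sim\frac{(p+q)\Lambda}{2(p-q)^2}.
\]
Thus $a(\lambda)\sim p\Lambda/(p-q)^2$, $A=s^\gamma$ and $B=\rho A$, with
$\gamma=\beta-1$ and $\rho=q/p$. (The same asymmetry of the potential kernel is
studied in \cite{Uch}.) As $s\uparrow1$, the left side of \eqref{ET} is
equivalent to $\gamma(1-s)|\log(1-s)|$. Hence $c(\gamma,\rho)<1$. Positivity
follows from Remark \ref{scope}.

It remains to prove \eqref{c}. We have $\pi(s,v)=s^{-\gamma}\kappa(vs^\gamma)$,
$u\kappa''=r\kappa'$ and $H'=r'\kappa$. Define $u(s)\in(0,1)$, $y(s)$ and $v(s)$ by
\[
(1+\gamma)\log\frac1s=\int_{u(s)}^1\varpi\,d\log H,\qquad
y(s):=\frac{s^{1+\gamma}}{\gamma H(u(s))},\qquad v(s):=\frac{u(s)}{s^\gamma}.
\]
Then $y(1-)=0$ and $v(1-)=1$. Integration by parts shows that $y(0+)$ is the right
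side of \eqref{c}. Moreover $sy'/y=-\gamma r(u)$, so that with
$\tilde u:=vs^\gamma<1$,
\begin{equation}\label{rate}
-\partial_s\big[y(s)\pi(s,v)\big]
=\frac{(1+r(u(s)))\kappa(\tilde u)-\tilde u\kappa'(\tilde u)}{H(u(s))}\le1 .
\end{equation}
Indeed, the derivative of the numerator in $\tilde u$ is
$(r(u(s))-r(\tilde u))\kappa'(\tilde u)$. Equality holds for $v=v(s)$. By
\eqref{tel} with $y_j=y(s_j)$, every scheme has $\int_0^1w\ge y(0+)$.

For the converse, we first check that $v(s)$ is nonincreasing. This amounts to
$\gamma(uH'-(1+r)H)\ge H$. Since $\gamma\ge1$, it suffices to note that
\[
uH'-(2+r)H=\kappa'\Big(\frac u{1-u}+\frac u{1-\rho u}-2\kappa\Big)\ge0,
\]
because $\kappa(u)$ is the average over $[\rho,1]$ of the convex function
$c\mapsto u/(1-cu)$. Now fix $0<\eta<t<1$. Consider a scheme of height $t$ with
$s_{J-1}=\eta$, a fine partition of $[\eta,t]$, and $v_j:=v(s_{j-1})$. By the
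equality case of \eqref{rate}, the brackets in \eqref{tel} with $j<J$ are
$(1+o(1))(s_{j-1}-s_j)$ as the mesh tends to $0$. Hence
\[
\int_0^tw\le\eta+(1+o(1))\,y(\eta)\,\frac{\kappa(u(\eta))}{u(\eta)} .
\]
Let $\eta\to0$ and apply Lemma \ref{ext}.
\end{proof}

\section{Local times on a cloud of points}\label{s3}

In this section we fix $1\ge s_0>s_1>\dots>s_J=0$, where the points in $(0,1)$ are
regular. Put $\lambda:=n^{-s_0}$ and $m_j:=n^{s_j}$. Kill $X$ at an independent
exponential time $\zeta$ of parameter $\lambda$, and let
\[
\ell(x):=L_\zeta(x)/g,\qquad K(x,y):=G_\lambda(y-x)/g=\E_x\ell(y).
\]
Note that $0\le K(x,y)\le K(x,x)\le1$.

\subsection{Construction of the cloud}

Since $G_\lambda-G_\lambda*p_t\le\int_0^tp_r\,dr$ and $G_\lambda\le a(\lambda)$, we
have
\begin{equation}\label{smooth}
\E\|G_\lambda(\cdot\pm X_t)-G_\lambda\|^2
=2\langle G_\lambda,G_\lambda-G_\lambda*p_t\rangle\le2tg .
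\end{equation}
The next lemma explains the role of the two profiles. Its proof is in Section
\ref{s5}.

\begin{lem}\label{green}
Let $s<s_0$ be regular, and let $\tau$ be exponential with mean $n^s$, independent
of $X$. Then, in probability,
\[
K(0,X_\tau)\to A(s_0)-B(s),\qquad K(X_\tau,0)\to A(s_0)-A(s).
\]
\end{lem}

In particular $B\ge0$, while $B\le A$ holds by definition.

Fix an integer $k\ge1$, and consider the indices $i=0,1,\dots,k(J-1)$. The index
$0$ has \emph{level} $J$, the next $k$ indices have level $J-1$, and so on, down
to level $1$. Define a matrix $D$ with zero diagonal by
\[
D(i,i'):=B_j,\qquad D(i',i):=A_j\qquad\text{if $i<i'$ and $i'$ has level $j$.}
\]
Put $K_\infty:=A_0\one\one^{\mathsf T}-D$.

\begin{lem}\label{cloud}
Let $\eps>0$ be small. For large $n\in\cN$, one can choose deterministic points
$\omega_0=0,\omega_1,\dots,\omega_{k(J-1)}$ with the following properties. Here $F$
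is the family of all these points, and $F_j$ consists of those of level at least
$j$.
\begin{enumerate}
\item[(i)] $K(\omega_i,\omega_{i'})\to K_\infty(i,i')$ for all $i,i'$.
\item[(ii)] $\|G_\lambda(\cdot+\omega)-G_\lambda\|^2\le m_jgT$ for $\omega\in F_j$
and $1\le j<J$.
\item[(iii)] For $1\le j<J$, there is a set $\mathcal B_j$ of
$\lceil m_jn^{-\eps}/(2g)\rceil$ sites such that
\[
|K(\omega_i,\omega_{i'}\pm z)-K(\omega_i,\omega_{i'})|\le1/T
\]
whenever $z\in\mathcal B_j$ and $i\ne i'$ have the same level, at most $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\omega_i:=X_{\tau_i}$, where $\tau_0=0$ and the increments
$\tau_i-\tau_{i-1}$ are independent exponentials, of mean $m_j$ if $i$ has level
$j$. If $i<i'$ and $i'$ has level $j$, then $(\tau_{i'}-\tau_i)/m_j$ is tight and
has a density bounded by $1$. So Lemma \ref{green} gives (i) in probability. By
\eqref{smooth}, (ii) holds with probability tending to one.

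Let $z$ be the position of an independent walk at an exponential time of mean
$m_jn^{-\eps}$. For $i,i'$ as in (iii), the law of $\omega_{i'}-\omega_i$ has atoms
of size at most $g/m_j$. By \eqref{smooth},
\[
\E|K(\omega_i,\omega_{i'}\pm z)-K(\omega_i,\omega_{i'})|^2\le2n^{-\eps}.
\]
Thus, with probability tending to one, the cloud is such that $z$ satisfies the
inequalities of (iii) with conditional probability at least $1/2$. The atoms of
$z$ are at most $gn^\eps/m_j$, which gives $\mathcal B_j$. We fix one suitable
realization for each $n$.
\end{proof}

\begin{rem}\label{mono}\rm
Take $J=3$ and $s_0=1$. By the maximum principle for the reversed walk, the sum of
$K(\omega_i,x)$ over the indices $i$ of level $2$ is maximal when $x$ is one of
these $\omega_i$. Compare with a point $x$ of level $1$ and use (i). This gives
$k(1-B_1)\le1+(k-1)(1-B_2)$. As $k$ is arbitrary, $B_2\le B_1$. So $B$ is
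nondecreasing.
\end{rem}

\subsection{Two general formulas}

Put $R:=1/(\lambda a(\lambda))$. For every $y$, we have
$\sum_x\P_x(X\text{ hits }y\text{ before }\zeta)=R$. This is also the mean size of
the range $\mathcal R$ of the killed walk, and the Markov property gives
$\E|\mathcal R|^q\le q!R^q$ for integers $q$.

Let $F'$ be a finite set. Let $\Phi$ be a nonnegative function of
$(\ell(y))_{y\in F'}$ that vanishes when $F'$ is not visited, and let $\Phi_x$ be
its translate by $x$. Then $\E\sum_x\Phi_x=\sum_x\E_x\Phi$. The Markov property at
the hitting time of $F'$ yields
\begin{equation}\label{count}
R\min_{y\in F'}\E_y\Phi\le\E\sum_x\Phi_x\le|F'|\,R\max_{y\in F'}\E_y\Phi .
\end{equation}
For $s_0=1$, we have $R=n/g$, and $\ell(0)$ is a standard exponential under $\P_0$.
Hence
\begin{equation}\label{crude}
\P(\max_x\ell(x)>2T)\le1/n\qquad\text{when }s_0=1.
\end{equation}

We also need a form of Kac's formula (see \cite{FP}), with weights of either sign.

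\begin{lem}\label{kac}
Let $x_i$ be finitely many sites, not necessarily distinct. Let
$\mathbf K:=(K(x_i,x_{i'}))$, and let $W=\mathrm{diag}(W_i)$ be real. Suppose that
$I-\mathbf KW$ is invertible and that $h:=(I-\mathbf KW)^{-1}\one$ is positive.
Then for all $x$,
\[
\E_x\exp\Big(\sum_iW_i\ell(x_i)\Big)=1+\sum_iK(x,x_i)W_ih_i
\in[1\wedge\min h,\ 1\vee\max h].
\]
\end{lem}

\begin{proof}
Call the left side $\varphi(x)$ and the sum on the right $f(x)$. Set $f:=1$ at the
cemetery. Then $f(x_i)=h_i$, and $f$ is harmonic for the killed walk off the $x_i$.
This gives the bounds. Put $U:=g^{-1}\sum_iW_i\one_{\{x_i\}}$. The process
$\exp(\int_0^{t\wedge\zeta}U(X_r)dr)f(X_t)$ is a martingale, so $\varphi\le f$ by
Fatou's lemma. We can therefore take expectations in
\[
e^{\int_0^\zeta U(X_r)dr}=1+\int_0^\zeta U(X_t)\,e^{\int_t^\zeta U(X_r)dr}dt .
\]
This gives $\varphi(x)=1+\sum_iK(x,x_i)W_i\varphi(x_i)$. Hence $\varphi(x_i)=h_i$
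and $\varphi=f$.
\end{proof}

\subsection{Laplace transform of the averaged local times}

Define $Y(x)\in\R_+^J$ by
\[
Y_J(x):=\ell(x),\qquad
Y_j(x):=\frac1k\sum_{i\text{ of level }j}\ell(x+\omega_i)\quad(j<J).
\]
For $\alpha\in\R^J$, we have $\langle\alpha,Y(x)\rangle=\sum_iW_i\ell(x+\omega_i)$,
where $W_0=\alpha_J$, and $W_i=\alpha_j/k$ at level $j<J$.

Let $v\in\R_+^J$ satisfy $A_j(v_j\vee v_{j+1})<1$ for $1\le j<J$. No monotonicity
is required. For large $k$, define $\alpha=\alpha(v)$ by
\begin{equation}\label{alpha}
\alpha_J=v_J,\qquad k\,\pi_j(\alpha_j/k)=\pi_j(v_j)-\pi_j(v_{j+1})\quad(j<J).
\end{equation}
Since $\pi_j(u)=u+O(u^2)$, the vector $\alpha(v)$ is bounded uniformly in $k$, and
\begin{equation}\label{pair}
\langle\alpha(v),y\rangle
=\sum_{j=1}^J\big[y_j\pi_j(v_j)-y_{j-1}\pi_{j-1}(v_j)\big]+O(|y|/k).
\end{equation}
From now on, the term containing $y_0$ is omitted from such sums.

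\begin{lem}\label{alg}
Let $W$ correspond to $\alpha(v)$, with $k$ large. Then $I+DW$ is invertible,
$h^\circ:=(I+DW)^{-1}\one$ is positive, and $\sum_iW_ih_i^\circ=v_1$.
Consequently, if $A_0v_1<1$, then $I-K_\infty W$ is invertible and
\[
(I-K_\infty W)^{-1}\one=h^\circ/(1-A_0v_1).
\]
The same holds for the matrices restricted to the levels at least $j$, with $v_j$
in place of $v_1$.
\end{lem}

\begin{proof}
We add the indices one at a time. Suppose that, for the indices already present,
the system $h=c\one-DWh$ has the unique solution $ch^\circ$ for every real $c$, with
$h^\circ>0$ and $\sum W_ih_i^\circ=u$. For the index $0$ alone this holds with
$u=v_J$.

Add an index of level $j$, with weight $x=\alpha_j/k$, and assume that
$u\in[0,1/A_j)$. The old equations keep their form, with $c$ replaced by
$c':=c-B_jxh_{\rm new}$. The new equation is $h_{\rm new}=c-A_juc'$. Hence
\[
c'=c\,\frac{1-B_jx}{1-A_jB_jxu},\qquad
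h_{\rm new}=c\,\frac{1-A_ju}{1-A_jB_jxu}.
\]
Both are positive for $c=1$. The new value $u'=uc'+xh_{\rm new}$, computed for
$c=1$, satisfies
\[
1-A_ju'=\frac{(1-A_ju)(1-A_jx)}{1-A_jB_jxu},\qquad
1-B_ju'=\frac{(1-B_ju)(1-B_jx)}{1-A_jB_jxu}.
\]
Therefore $\pi_j(u')=\pi_j(u)+\pi_j(x)$, the case $A_j=B_j$ following by
continuity. By \eqref{alpha}, the $k$ indices of level $j$ move $u$ monotonically
from $v_{j+1}$ to $v_j$. In particular $u$ stays in $[0,1/A_j)$. This completes the
induction. The assertion on $K_\infty=A_0\one\one^{\mathsf T}-D$ is the formula for
a perturbation of rank one.
\end{proof}

Lemmas \ref{cloud}(i), \ref{kac} and \ref{alg} show that if $A_0v_1<1$, then for
large $n$,
\begin{equation}\label{lap}
c\le\E_x\exp\langle\alpha(v),Y(0)\rangle\le C\qquad\text{for all }x.
\end{equation}
The hypotheses of Lemma \ref{kac} are open conditions. So \eqref{lap} also holds for
$p\,\alpha(v)$, for some $p>1$.

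\section{Large local times: proof of Proposition \ref{dev}}\label{s4}

In this section, constants implied by $O(\cdot)$ do not depend on $\eps$, $k$ or
$n$. We choose $\eps$ small, then $k\ge1/\eps$ large, and then let $n\to\infty$.

\subsection{Upper bound: proof of \eqref{up}}

Fix a scheme, so that $s_0=1$ and $R=n/g$. Since $\P(\zeta>4n)=e^{-4}$, it suffices
to consider $\ell$. Put
\[
C_j(x):=\langle\alpha(v_1,\dots,v_j,0,\dots,0),Y(x)\rangle,\qquad
N_j(u):=\#\{x:C_j(x)>uT\}.
\]
Note that $C_j(x)$ depends only on $Y_1(x),\dots,Y_j(x)$. By \eqref{lap} and
\eqref{count},
\begin{equation}\label{first}
\E N_j(u)\le Cn^{1-u}/g\qquad(u>0).
\end{equation}

\paragraph{Step 1.} We show that, outside an event of probability $C/n$,
\begin{equation}\label{close}
|C_j(x+z)-C_j(x)|\le\eps T\qquad\text{for all $x$, all $j<J$ and all }
z\in\mathcal B_j.
\end{equation}
Fix $\Theta>0$, a level $i\le j$ and $z\in\mathcal B_j$. Apply Lemma \ref{kac} to the
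$k$ points of level $i$, with weights $\Theta/k$, and to their translates by $z$,
with weights $-\Theta/k$. Let $K_0$ be the Green matrix of the first $k$ points. By
Lemma \ref{cloud}(iii),
\[
\mathbf KW=N+E,\qquad
N:=\frac\Theta k\begin{pmatrix}K_0&-K_0\\K_0&-K_0\end{pmatrix},\qquad
\|E\|_\infty\le\Theta\Big(\frac1k+\frac1T\Big),
\]
where $\|\cdot\|_\infty$ is the maximal absolute row sum. We have $N^2=0$ and
$N\one=0$. So $\|(I-N)^{-1}\|_\infty\le1+2\Theta$ and $(I-N)^{-1}\one=\one$. For
large $k$ and $n$, the matrix $I-\mathbf KW$ is thus invertible, and $h$ has its
entries in $[1/2,2]$. The same holds with the opposite signs. Hence
\[
\E_y\exp\big(\Theta|Y_i(z)-Y_i(0)|\big)\le4\quad\text{for all }y.
\]
By \eqref{count}, the probability that $|Y_i(x+z)-Y_i(x)|>3T/\Theta$ for some $x$ is
at most $Cn^{-2}$. We sum over the at most $n$ values of $z$. Since the vectors
$\alpha$ are bounded uniformly in $k$, a large choice of $\Theta$ gives
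\eqref{close}.

\paragraph{Step 2.} Suppose that $s_j>\sigma$. On the event \eqref{close}, a single
site with $C_j(x)>(1-s_j+3\eps)T$ forces $N_j(1-s_j+2\eps)\ge|\mathcal B_j|$. By
\eqref{first}, this has probability at most $Cn^{-\eps}$.

Suppose that $s_j\le\sigma$. By \eqref{first}, we have
$N_j(1-\sigma+3\eps)<n^\sigma/(2Jg)$ outside an event of probability $Cn^{-\eps}$.

So, with probability at least $1-Cn^{-\eps}$, fewer than $n^\sigma/(2g)$ sites fail
one of the inequalities
\[
C_j(x)\le(1-s_j\vee\sigma+3\eps)T,\qquad1\le j\le J.
\]
For the other sites, \eqref{tel}, \eqref{pair} and \eqref{crude} give, with
$w_{J+1}:=0$,
\[
\ell(x)=\sum_j(w_j-w_{j+1})C_j(x)+O(T/k)\le\Big(\int_\sigma^1w+O(\eps)\Big)T .
\]
As the scheme and $\eps$ are arbitrary, \eqref{up} follows. \qed

\subsection{Lower bound: proof of \eqref{low}}

We may assume that $\Xi(\sigma)>0$. The following lemma, proved in Section \ref{s5},
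provides the values that $Y(x)/T$ should take at a frequently visited site.

\begin{lem}\label{path}
Let $0<\xi<\Xi(\sigma)$. There exist regular points $s_0>\dots>s_{J-1}$ in $(0,1)$,
with $A_0>A_1$ (where $s_J=0$), and positive numbers $v_j,y_j$, $1\le j\le J$, such
that $v_1=1/A_0$, $y_J>\xi$,
\begin{equation}\label{stat}
A_{j-1}v_j<1,\qquad y_j\pi_j'(v_j)=y_{j-1}\pi_{j-1}'(v_j)\qquad(2\le j\le J),
\end{equation}
and
\begin{equation}\label{budget}
c_j:=\sum_{i\le j}\big[y_i\pi_i(v_i)-y_{i-1}\pi_{i-1}(v_i)\big]
<1-s_{j-1}\vee\sigma\qquad(1\le j\le J).
\end{equation}
\end{lem}

We use the cloud associated with these points. Here $R$ is of order $m_0/g$, because
$A_0>0$. Let $\eps<y_J-\xi$. Call $x$ \emph{good} if $|Y_j(x)-y_jT|\le\eps T$ for all
$j$, and let $Z$ be the number of good sites.

\paragraph{Step 1: first moment.} We prove that
\begin{equation}\label{m1}
\E Z\ge cR\,n^{-c_J-O(\eps)} .
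\end{equation}
Let $\alpha^*:=\alpha(v)$. Near $\alpha^*$, the relations \eqref{alpha} define $v_1$ as
a smooth function $v_1(\alpha)$. Differentiate the $j$-th relation, multiply it by
$y_j$ and sum over $j$. By \eqref{stat}, we obtain
\[
y_1\pi_1'(v_1)\nabla v_1(\alpha^*)=y^k,
\]
where $y^k_J:=y_J$ and $y^k_j:=y_j\pi_j'(\alpha_j^*/k)$ for $j<J$. Note that
$y^k=y+O(1/k)$.

Write the Green matrix of $F$ as $A_0\one\one^{\mathsf T}-D_n$, so that $D_n\to D$. Put
\[
h_n^\circ(\alpha):=(I+D_nW)^{-1}\one,\qquad
u_n(\alpha):=\sum_iW_ih_{n,i}^\circ(\alpha).
\]
By Lemma \ref{alg}, on a neighbourhood of $\alpha^*$ we have $h_n^\circ\to h^\circ>0$ and
$u_n\to v_1(\cdot)$ in $C^1$. By Lemma \ref{kac}, on this neighbourhood,
\[
\E_{\omega_i}e^{\langle\alpha,Y(0)\rangle}
=\frac{h^\circ_{n,i}(\alpha)}{1-A_0u_n(\alpha)}\qquad\text{if }A_0u_n(\alpha)<1.
\]
Since $A_0v_1(\alpha^*)=1$ and the gradient is nonzero, we can choose
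$\alpha_n\to\alpha^*$ with
\[
1-A_0u_n(\alpha_n)=\frac{A_0}{y_1\pi_1'(v_1)\,T}.
\]
For all small $\vartheta\in\R^J$, it follows that
\[
\frac{\E_{\omega_i}e^{\langle\alpha_n+\vartheta/T,Y(0)\rangle}}
{\E_{\omega_i}e^{\langle\alpha_n,Y(0)\rangle}}
\longrightarrow\frac1{1-\langle\vartheta,y^k\rangle}.
\]
Thus, under $\P_{\omega_i}$ tilted by $e^{\langle\alpha_n,Y(0)\rangle}$, the vector
$Y(0)/T$ converges in law to $y^k$ times a standard exponential. For large $k$, the
tilted probability that $0$ is good is therefore bounded below. The normalizing
constant tends to infinity, and $\langle\alpha^*,y\rangle=c_J+O(1/k)$ by \eqref{pair}.
So $\P_{\omega_i}(0\text{ is good})\ge cn^{-c_J-O(\eps)}$ for every $i$. Now
\eqref{count} gives \eqref{m1}.

\paragraph{Step 2: a two-point estimate.} For $1\le j\le J$, let $E_j$ be the set of
sites $z$ such that
\[
|K(x,z+\omega)-K(x,z)|\vee|K(z+\omega,x)-K(z,x)|>1/T
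\]
for some $x\in F$ and $\omega\in F_j$. Then $E_J=\emptyset$, and Lemma
\ref{cloud}(ii) gives
\begin{equation}\label{exc}
|E_j|\le CT^3m_j/g .
\end{equation}
Put $\alpha:=\alpha(v_1-\eps,v_2,\dots,v_J)$ and
$\alpha^{(j)}:=\alpha(0,\dots,0,v_{j+1},\dots,v_J)$. The weights $W'$ of $\alpha^{(j)}$
are carried by $F_j$. We claim that for large $n$,
\begin{equation}\label{two}
\E_x\exp\big(\langle\alpha,Y(0)\rangle+\langle\alpha^{(j)},Y(z)\rangle\big)\le C
\qquad\text{for all $x$ and all }z\notin E_j .
\end{equation}

It suffices to prove this along a sequence $z=z_n\notin E_j$ for which
$K(\omega_i,z)\to\phi_i$ and $K(z,\omega_i)\to\chi_i$ for all $i$. The Green matrix of
$F$ and $z+F_j$ then converges to
\[
\begin{pmatrix}K_\infty&\phi\one^{\mathsf T}\\
\one\chi^{\mathsf T}&K_\infty'\end{pmatrix},
\]
where $K'_\infty$ is the restriction of $K_\infty$ to $F_j$. The limit of the linear
system in Lemma \ref{kac} is
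\[
h=\one+K_\infty Wh+(\one^{\mathsf T}W'\tilde h)\phi,\qquad
\tilde h=(1+\chi^{\mathsf T}Wh)\one+K_\infty'W'\tilde h .
\]
By Lemma \ref{alg}, the vector $h':=(I-K_\infty'W')^{-1}\one$ is positive and satisfies
$\one^{\mathsf T}W'h'=0$. The second equation forces
$\tilde h=(1+\chi^{\mathsf T}Wh)h'$. So the last term of the first equation vanishes, and
$h=(I-K_\infty W)^{-1}\one>0$. In particular the system has a unique solution. Finally,
\[
1+\chi^{\mathsf T}Wh=\lim\E_ze^{\langle\alpha,Y(0)\rangle}>0
\]
by Lemma \ref{kac} and \eqref{lap}, so $\tilde h>0$. Lemma \ref{kac} now applies for
large $n$, and proves \eqref{two}.

\paragraph{Step 3: second moment.} By translation,
\[
\E Z^2=\sum_z\sum_x\P_x(0\text{ and }z\text{ are good}).
\]
Say that $z$ has class $j$ if $j$ is the smallest index with $z\notin E_j$. If $0$ and $z$
are good, then by \eqref{pair} the exponent in \eqref{two} is at least
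$(2c_J-c_j-O(\eps))T$.

A site of class $j\ge2$ belongs to $E_{j-1}$. By \eqref{count}, \eqref{exc} and
\eqref{two}, this class contributes at most
\begin{equation}\label{class}
CRT^3\,\frac{m_{j-1}}g\,n^{-2c_J+c_j+O(\eps)} .
\end{equation}

The class $j=1$ is infinite, but satisfies the same bound. To see this, put
$Q:=\langle\alpha,Y(0)\rangle$ and $Q_z:=\langle\alpha^{(1)},Y(z)\rangle$. It suffices to
show that
\[
\sum_{z\notin E_1}\sum_x\E_x\big[e^{Q+Q_z};\ F\text{ and }z+F\text{ are visited}\big]
\le CR^2 .
\]
Consider first the paths that visit $F$ no later than $z+F$. At the cost of a factor
$|F|R$, we may start from some $x\in F$. Let $\tau_z$ be the hitting time of $z+F$, and let
$Q(\tau_z)$ be the part of $Q$ accumulated before $\tau_z$. We use the Markov property at
$\tau_z$ twice, first with \eqref{two} and then with the lower bound in \eqref{lap}:
\[
\E_x[e^{Q+Q_z};\tau_z<\zeta]\le C\,\E_x[e^{Q(\tau_z)};\tau_z<\zeta]
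\le C'\,\E_x[e^Q;\tau_z<\zeta].
\]
The sum over $z$ is at most $C'|F|\,\E_x[e^Q|\mathcal R|]$. This is at most $CR$ by
H\"older's inequality, since \eqref{lap} holds for $p\alpha$ with some $p>1$. The paths
that visit $z+F$ first are treated in the same way, after translating by $-z$ and
exchanging $\alpha$ and $\alpha^{(1)}$.

Combining \eqref{m1} and \eqref{class}, we obtain
\begin{equation}\label{m2}
\E Z^2/(\E Z)^2\le n^{\max_j(c_j+s_{j-1})-s_0+O(\eps)} .
\end{equation}

\paragraph{Step 4: conclusion.} Run the walk during $M:=\lfloor n^{1-s_0}/8\rfloor$
consecutive independent exponential periods of mean $m_0$. Their total length exceeds
$n/4$ with probability at most $Ce^{-cM}$. The numbers $Z_1,\dots,Z_M$ of good sites in
these periods are independent copies of $Z$.

Choose $\eps$ small compared with the gaps in \eqref{budget}. Then \eqref{m1} and
\eqref{m2} give, for some $c>0$,
\[
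M\,\E Z\ge n^{\sigma+c}/g,\qquad\frac{\E Z^2}{M(\E Z)^2}\le n^{-c}.
\]
By Chebyshev's inequality, $\sum_iZ_i\ge n^{\sigma+c}/(2g)$ with probability at least
$1-4n^{-c}$.

A site receives local time at least $\xi gT$ in each period in which it is good. By
\eqref{crude}, $\max_xL_{n/4}(x)\le2gT$ outside an event of probability $C/n$. Each site is
then counted at most $2/\xi$ times. So more than $2n^\sigma/g$ distinct sites satisfy
$L_{n/4}(x)\ge\xi gT$. This proves \eqref{low}. \qed

\section{Proofs of the technical lemmas}\label{s5}

\subsection{Proof of Lemma \ref{green}}

Put $\mu:=n^{-s}$ and $\delta:=A(s)-B(s)$. Since $s$ is regular and $a,e$ are monotone, for
every fixed $\rho>0$,
\[
a(\rho\mu)/g\to A(s),\qquad e(\rho\mu)/g\to(A(s)+B(s))/2 .
\]
Let $\nu:=\mu/M$, where $M$ is a large constant.

\paragraph{Step 1: the larger scales contribute a constant.} The resolvent identity gives
$f:=G_\lambda-G_\nu=(\nu-\lambda)G_\nu*G_\lambda$. Hence
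\[
|f(z)-f(0)|\le\nu\,\|G_\nu\|\,\|G_\lambda(\cdot+z)-G_\lambda\| .
\]
By \eqref{smooth} and $\|G_\nu\|^2\le g/\nu$,
\[
\E|f(\pm X_\tau)-f(0)|\le g\sqrt{2/M}.
\]
Moreover, $f(0)/g\to A(s_0)-A(s)$. Next,
\[
\E G_\nu(-X_\tau)=\mu\,(G_\mu*G_\nu)(0)=\frac{a(\nu)-a(\mu)}{1-1/M}=o(g).
\]
This proves the assertion on $K(X_\tau,0)$. For the other assertion, it remains to show that
\begin{equation}\label{goal}
\lim_{M\to\infty}\limsup_n\E|G_\nu(X_\tau)/g-\delta|=0 .
\end{equation}

\paragraph{Step 2: two walks meet at equal times.} By Parseval's identity, for
$\nu_1,\nu_2>0$,
\[
(\nu_1+\nu_2)\langle G_{\nu_1},G_{\nu_2}\rangle
=\sum_{i=1}^2\big(a(\nu_i)-e(\nu_i)\big)
+\int\Re\psi\,\Big|\frac1{\nu_1+\psi}-\frac1{\nu_2+\psi}\Big|^2 .
\]
The last integral lies between $0$ and $|e(\nu_1)-e(\nu_2)|$. Indeed, for $\nu_1<\nu_2$, we
have $(\nu_2-\nu_1)^2\le|\nu_2+\psi|^2-|\nu_1+\psi|^2$. Therefore
\begin{equation}\label{iso}
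\frac\mu g\langle G_{\rho\mu},G_{\rho'\mu}\rangle\to\frac\delta{\rho+\rho'}
\qquad(\rho,\rho'>0).
\end{equation}
The left side is the Laplace transform of the measure
\[
\mathcal Q_n(dt,dt'):=(\mu g)^{-1}\langle p_{t/\mu},p_{t'/\mu}\rangle\,dt\,dt'
\]
on $\R_+^2$. By the continuity theorem, $\mathcal Q_n$ converges vaguely to the image of
$\delta\,dt$ under $t\mapsto(t,t)$.

\paragraph{Step 3: concentration.} Fix $t_0>0$. Let $\Lambda(u):=(1-|u-1|)_+$, and put
\[
\Phi:=\int_0^{t_0/\mu}p_r\,dr,\qquad
\varphi:=\frac\mu{t_0}\,\Phi*\Phi=\int_0^\infty\Lambda(\mu r/t_0)\,p_r\,dr .
\]
By the Cauchy--Schwarz inequality and Step 2,
\[
\sup_x\varphi(x)\le\frac\mu{t_0}\|\Phi\|^2=\frac g{t_0}\mathcal Q_n([0,t_0]^2)
=(\delta+o(1))g .
\]
On the other hand, let $\eps\in(0,1)$, and let $t$ be uniform on $[t_0,(1+\eps)t_0]$. Step 2
gives $\E\varphi(X_{t/\mu})/g\to\delta(1-\eps/2)$. So the mean of $\varphi(X_{t/\mu})$ nearly
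equals its largest possible value. Since $G_\nu\ge e^{-2t_0/M}\varphi$, we deduce that
\[
\limsup_n\E\big(\delta-G_\nu(X_{t/\mu})/g\big)_+\le\eps+2t_0/M .
\]
Any compact subset of $(0,\infty)$ is covered by finitely many adjacent intervals of this
form, and $\mu\tau$ is a standard exponential. Hence
\[
\lim_{M\to\infty}\limsup_n\E(\delta-G_\nu(X_\tau)/g)_+=0 .
\]
Finally, by \eqref{iso},
\[
\E G_\nu(X_\tau)/g=\frac\mu g\langle G_\mu,G_\nu\rangle\to\frac{\delta M}{M+1}\le\delta .
\]
These two facts imply \eqref{goal}. \qed

\subsection{Proof of Lemma \ref{ext}}

Fix $\eta>0$ with $1-\eta>\sigma$ and $A(1-\eta)>0$, and let $t>1-\eta/2$. Replacing each
$v_j$ by $v_j\vee\frac12$ gives a scheme of height $t$ with weights that are no larger.

Next, divide all the $v_j$ by $1+\eps$. The function $\pi_j$ is a power series with
nonnegative coefficients, so $u\mapsto\log\pi_j(e^u)$ is convex. The ratios in \eqref{w}
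therefore do not increase, and each weight is multiplied by at most $1+\eps$.

For the new scheme, $v_j\ge1/4$ and $A_{j-1}v_j\le1/(1+\eps)$. For $v\le v_{j+1}$,
\[
\frac{v\,\pi_j'(v)}{\pi_j(v)}\le\frac1{1-A_jv}\le1+\frac1\eps,
\qquad\text{so that}\qquad
\frac{w_j}{w_{j+1}}\le\Big(\frac{v_{j+1}}{v_j}\Big)^{1+1/\eps}.
\]
Let $l$ satisfy $s_l<1-\eta\le s_{l-1}$. Then $v_1\le v_l\le1/A(1-\eta)$. As $w$ is
nondecreasing, $w_l\le(2/\eta)\int_\sigma^tw$. It follows that $w_1\le C\int_\sigma^tw$.

Finally, add the step $(t,1]$ with the value $v=1/4$. This gives a scheme of height $1$, and
the new weight is
\[
w_1\frac{\pi(t,v_1)}{\pi(t,1/4)}\le4w_1v_1(1+1/\eps)\le C\int_\sigma^tw .
\]
The lemma follows. \qed

\subsection{Proof of Lemma \ref{path}}

By Remark \ref{scope}, $A\not\equiv0$ on $(0,1)$. Choose $\Delta>0$ small, such that all the
positive points $t_i:=(1-(i+1)\Delta)_+$, $i\ge0$, are regular. Let $i_0$ be the last index
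with $A(t_i)=A(t_0)$, and let $i_1$ be the last index with $A(t_i)>0$. Put $J:=i_1-i_0+1$,
$s_j:=t_{i_0+j}$ for $j<J$, and $s_J:=0$. Then $A_0>A_1$ and $A_{J-1}>0$. Define
\[
\beta_0:=0,\qquad\beta_j:=1-s_{j-1}\vee\sigma,\qquad b_j:=\beta_j-\beta_{j-1}.
\]
Note that $b_1>0$ and $b_j\ge0$.

\paragraph{Step 1: a finite-dimensional problem.} We solve \eqref{w} for $v$ in terms of
$w=(w_1,\dots,w_J)$:
\[
v_J=1/w_J,\qquad\pi_j(v_j)=(w_{j+1}/w_j)\,\pi_j(v_{j+1}).
\]
This defines a smooth map $w\mapsto v$ on the open set of positive vectors for which
$A_jv_{j+1}<1$ for $1\le j<J$. On this set, we minimize $\langle b,w\rangle$ under the
constraints
\[
w_1\ge\dots\ge w_J,\qquad v_1\le1/A_0 .
\]
The constant vector $w\equiv A_0$ is feasible.

The minimum is attained. Indeed, along a minimizing sequence, $w_1$ is bounded and
$w_J\ge A_{J-1}>0$. So $\pi_j(v_{j+1})\le C\pi_j(v_j)$. Starting from $v_1\le1/A_0<1/A_1$, we
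see by induction that each $v_{j+1}$ stays away from $1/A_j$. At a minimizer, $v_1=1/A_0$,
since otherwise $w$ could be scaled down. Denote the minimum by $\mathcal V$.

\paragraph{Step 2: $\mathcal V$ is at least $\Xi(\sigma)-o(1)$.} Use the values
$v_1,\dots,v_J$ of the minimizer on the partition
\[
t_0>s_1>\dots>s_{J-1}>t_{i_1+1}.
\]
If $t_{i_1+1}>0$, then $A=B=0$ at this point, and we add a last step with an arbitrarily large
value of $v$. This step has an arbitrarily small weight, and the other weights are unchanged.
Decreasing $v_1$ slightly gives a scheme of height $t_0$.

For $j\le J$, its $j$-th step, shifted by $\Delta$, is contained in $(s_{j-1},s_{j-2}]$, where
$s_{-1}:=1$. So this step meets $(\sigma,1]$ in a set of length at most $b_j$. By Lemma
\ref{ext},
\[
\Xi(\sigma)\le(1+\eps+C\Delta)\mathcal V .
\]
Choosing $\eps$ and then $\Delta$ small, we get $\mathcal V>\xi$.

\paragraph{Step 3: optimality conditions.} At the minimizer, define $y$ by $y_J:=\mathcal V$
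and \eqref{stat}. Put $\Gamma_j:=y_j\pi_j(v_j)-y_{j-1}\pi_{j-1}(v_j)$, so that
$c_j=\Gamma_1+\dots+\Gamma_j$. By \eqref{tel}, $\langle\Gamma,w\rangle=\mathcal V$.

The identity \eqref{tel} holds for all $w$, with $y$ fixed. Differentiating it at the minimizer
and using \eqref{stat}, we find
\[
\langle\Gamma,dw\rangle+w_1y_1\pi_1'(v_1)\,dv_1=0 .
\]
Let $e^{(j)}$ be the vector whose first $j$ entries are $1$ and whose other entries are $0$. For
any real $x<c_j/\mathcal V$, the direction $e^{(j)}-xw$ preserves the order of the weights, and
it strictly decreases $v_1$. By minimality,
\[
0\le\langle b,e^{(j)}-xw\rangle=\beta_j-x\mathcal V .
\]
Therefore $c_j\le\beta_j$. Multiplying $y$ by a constant slightly smaller than $1$ makes these
inequalities strict, and keeps \eqref{stat} and $y_J>\xi$. \qed

\end{document}
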